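\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Casimir-Polder shift of the center of mass oscillation of an elongated Bose-Einstein condensate beyond the rigid approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the center of mass motion of an elongated Thomas-Fermi condensate near a surface without assuming that the cloud moves rigidly. The rigid formula for the fractional frequency shift $\gamma$ requires $\gamma/\lambda^2$ to be small, where $\lambda$ is the ratio of the axial to the radial trap frequency. We replace it by a one-dimensional nonlinear Schr\"odinger equation for the local amplitude, derived for any $\gamma/\lambda^2$ and, in traps free of transverse resonances, to all orders in the amplitude. Error bounds with respect to three-dimensional hydrodynamics are proved. In very long traps the rigid formula fails already at first order in the force: for small oscillations in the $1/d^4$ potential the shift is larger by the factor $(1-R_z^2/d^2)^{-1/2}$, with $R_z$ the radius of the cloud. The equation also gives the leading correction at finite amplitude, positive for every equilibrium Lifshitz potential, and an amplitude threshold above which the oscillation is unstable against tilting. Estimates are given for $^{87}$Rb near sapphire.
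\end{abstract}
\maketitle

\section{Introduction}

Trapped condensates are among the few probes able to detect the atom-surface force at distances of several microns. In a harmonic trap the center of mass oscillates exactly at the trap frequency \cite{kohn}, so that any shift signals an additional force.

The theory of this shift is due to Antezza, Pitaevskii and Stringari \cite{APS}. They averaged the surface force over a rigidly oscillating density profile and over the period, and obtained the shift to first order in the force, including its dependence on the amplitude. Their result was used to measure the Casimir-Polder force \cite{harber} and its temperature dependence \cite{obrecht}. Klimchitskaya and Mostepanenko later performed the two averages analytically for the Lifshitz potential \cite{KM}. Related work has treated the shift and the damping caused by defects \cite{albert,wu} and the excitation of shape oscillations in anharmonic traps \cite{ott}. To our knowledge the rigid formula is still the most complete theory of the surface-induced shift.

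The experiments, however, use very long clouds. McGuirk \emph{et al.} \cite{mcguirk} saw different parts of a condensate oscillate at different frequencies above an inhomogeneous layer of adsorbates. They analyzed the parts as independent, noting that this neglects the stiffness of the cloud. Ref.~\cite{harber} likewise compares the condensate in an inhomogeneous force to a string. The same question arises for a perfectly uniform surface, since the thick central sections reach closer to the wall than the tips. Moreover, the modes of a long trap form narrow bands \cite{fliesser}, with relative spacing of order $\lambda^2$, where $\lambda$ is the ratio of the axial to the radial frequency. In Ref.~\cite{harber} $\lambda^2\simeq8\times10^{-4}$, which is not far above the measured shifts.

Our aim is to construct a theory which holds for any ratio of the shift to $\lambda^2$, and which contains the rigid cloud and the independent sections as opposite limits. We work throughout in the zero temperature hydrodynamic (Thomas-Fermi) theory \cite{SS}.

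In Sec.~II we derive the equation for the local amplitude, and in Sec.~III we bound its error.

In Sec.~IV we evaluate the local shift for the Lifshitz potential.

In Sec.~V we follow the frequency from the rigid to the local regime, and in Sec.~VI we study the stability of the oscillation.

Section VII contains estimates for rubidium and sapphire. The Appendix deals with resonances with the transverse modes.

\section{Center of mass oscillation of an elongated condensate near a surface}

The wall is the plane $z=-d$ and the long axis of the trap is $y$. The ratio $\kappa=\omega_x/\omega_z$ is fixed and $\lambda=\omega_y/\omega_z$ is small. The radii $R_i$ are defined by the chemical potential $\mu=m\omega_i^2R_i^2/2$. We measure $x$ and $z$ in units of $R_x$ and $R_z$, time in units of $1/\omega_z$, and set $s=y/R_y$. The reduced density $h=gn/2\mu$, with $g$ the coupling constant, and the velocity potential $\phi$ obey
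\begin{equation}
\partial_th+\nabla\cdot(h\nabla\phi)=0,\qquad
\partial_t\phi+\tfrac12|\nabla\phi|^2+h+V=0,
\label{HD}
\end{equation}
where
\begin{equation}
\nabla=(\kappa\partial_x,\lambda\partial_s,\partial_z),\qquad
V=\tfrac12(x^2+s^2+z^2-1)+U(z).
\end{equation}
The surface potential $U=V_{surf}/2\mu$ is a small number $\eta$ times a fixed function, smooth away from the wall. We put
\begin{equation}
\delta=\eta+\lambda^2
\end{equation}
and assume $\delta\ll1$, with no restriction on $\eta/\lambda^2$. All densities and potentials are even in $x$.

We give each section its own displacement $Z$ and velocity $P$,
\begin{equation}
Z+iP=A(s,t)\,e^{-i\vartheta},\qquad \vartheta=t .
\end{equation}
A dot will denote the slow time derivative, at fixed $\vartheta$, so that $\partial_tZ=P+\dot Z$ and $\partial_tP=-Z+\dot P$. A prime on a function of $s$ denotes $\partial_s$. With $\zeta=z-Z$ we look for an approximate solution of the form
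\begin{gather}
H=h_0+h_1,\qquad h_0=\tfrac12(1-x^2-s^2-\zeta^2),\label{H}\\
\Phi=P\zeta+\tfrac12PZ+\theta+\phi_1,\qquad
\theta=-\tfrac12\int_0^s{\rm Im}(A^*A')\,ds .\label{Phi}
\end{gather}
The corrections $h_1,\phi_1$ are functions of $x,s,\zeta,\vartheta,t$, periodic in $\vartheta$. The phase $\theta$ is chosen so that the $s$ derivative of $\Phi-\phi_1$ at fixed $z$ equals $P'\zeta$. At this order there is then no net flow through a section.

We insert (\ref{H}) and (\ref{Phi}) in (\ref{HD}). The terms of order unity cancel for any $A$. On the unit ball $h_0\ge0$ we then require
\begin{equation}
\partial_\vartheta\phi_1+h_1=-F,\qquad
\partial_\vartheta h_1-L\phi_1=-G,
\label{corr}
\end{equation}
where, with $D_s=\partial_s-Z'\partial_\zeta$,
\begin{gather}
L=-\kappa^2\partial_xh_0\partial_x-\partial_\zeta h_0\partial_\zeta ,\\
F=\dot P\zeta+\dot\theta+\tfrac12{\rm Im}(A^*\dot A)+\tfrac12\lambda^2P'^2\zeta^2+U(\zeta+Z),\\
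G=\dot Z\zeta+\lambda^2D_s(h_0P'\zeta).
\end{gather}
What remains of the left-hand sides of (\ref{HD}) is exactly
\begin{align}
R_h&=\dot h_1-\dot Z\partial_\zeta h_1+\lambda^2D_s(h_1P'\zeta+h_0D_s\phi_1)+\nabla\cdot(h_1\nabla\phi_1),\notag\\
R_\phi&=\dot\phi_1-\dot Z\partial_\zeta\phi_1+\lambda^2P'\zeta D_s\phi_1+\tfrac12|\nabla\phi_1|^2 .
\label{res}
\end{align}

For the harmonic $e^{-ik\vartheta}$, Eqs.~(\ref{corr}) reduce to
\begin{equation}
(L-k^2)\,\phi_1^{(k)}=G^{(k)}+ikF^{(k)} .
\label{harm}
\end{equation}
The operator $L$ acts within each section. Its eigenfunctions are polynomials in $x,\zeta$, and by scaling its eigenvalues $\Omega^2$ do not depend on $s$. The modes of degree $0$ and $1$ are the constant, with $\Omega=0$, and $\zeta$, with $\Omega=1$. We call the trap nonresonant if, for some $c>0$, all modes of degree $n\ge2$ satisfy
\begin{equation}
|\Omega^2-k^2|\ge c\,n^{-4},\qquad k=0,1,2,\dots
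\label{NR}
\end{equation}
We show in the Appendix that this is true for almost every $\kappa$. We also show there that (\ref{corr}) then has a smooth solution provided that, on every section,
\begin{equation}
\int G^{(0)}dx\,d\zeta=0,\qquad
\int\zeta\,(G^{(1)}+iF^{(1)})\,dx\,d\zeta=0 .
\label{solv}
\end{equation}

The first condition holds identically, because each term of $G$ is either odd in $\zeta$ or the $\zeta$ derivative of a function vanishing at the boundary. To evaluate the second we use $Z^{(1)}=A/2$, $P^{(1)}=A/2i$ and
\begin{equation}
\int h_0\,dx\,d\zeta=\int\zeta^2dx\,d\zeta=\frac{\pi}{4}(1-s^2)^2\equiv\sigma,\qquad
\int\zeta^2h_0\,dx\,d\zeta=\frac{1-s^2}{6}\,\sigma .
\end{equation}
The products $Z'P'$ and $P'^2$ contain only even harmonics. Since $\zeta=-\partial_\zeta h_0$, we also have $\int\zeta U=\int h_0\,\partial_zU$. The condition becomes
\begin{equation}
\sigma\dot A+\frac{\lambda^2}{12i}\left[\sigma(1-s^2)A'\right]'-i\sigma\,\Gamma(|A|,s)\,A=0,
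\end{equation}
where
\begin{equation}
\Gamma(a,s)=-\frac{1}{2\pi a\sigma}\int_0^{2\pi}d\vartheta\,\cos\vartheta\int h_0\,\partial_zU(\zeta+a\cos\vartheta)\,dx\,d\zeta
\label{Gamma}
\end{equation}
is the fractional shift of an isolated section oscillating with amplitude $a$. We have thus obtained the envelope equation
\begin{equation}
i\dot A=\frac{\lambda^2}{12}\,{\cal D}A-\Gamma(|A|,s)\,A,\qquad
{\cal D}=-\frac{1}{(1-s^2)^2}\,\partial_s(1-s^2)^3\partial_s ,
\label{env}
\end{equation}
with $A$ regular at $s=\pm1$. The predicted center of mass coordinate is
\begin{equation}
Z_{env}(t)={\rm Re}\left[\langle A\rangle e^{-it}\right],\qquad
\langle f\rangle\equiv\int_{-1}^1p\,f\,ds,\qquad p=\tfrac{15}{16}(1-s^2)^2 .
\label{Zenv}
\end{equation}

Equations (\ref{env}) and (\ref{Zenv}) are our main result. If $A$ is constrained to be independent of $s$, the average of (\ref{env}) gives the shift
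\begin{equation}
\gamma_{rig}(a)=\langle\Gamma(a,s)\rangle ,
\label{rig}
\end{equation}
which is the formula of Refs.~\cite{APS,KM}.

The term in ${\cal D}$ is the stiffness neglected in Ref.~\cite{mcguirk}. The eigenfunctions of ${\cal D}$ are the Gegenbauer polynomials $C_j^{(5/2)}(s)$, with eigenvalues $j(j+5)$. Without the surface the bending modes therefore have $\omega^2\simeq\omega_z^2+j(j+5)\omega_y^2/6$. For $j=1,2,3$ the coefficients $1$, $7/3$, $4$ agree with the expansion of the exact frequencies in Eq.~(9) of Ref.~\cite{fliesser}.

\section{Accuracy of the envelope equation}

Consider the equilibrium cloud, displaced by $a$ and released, with $a+1<d$ in units of $R_z$. Then $A(s,0)=a$. We consider times $0\le t\le\tau/\delta$, where $\tau$ is any fixed number such that $A$ stays smooth and the cloud (\ref{H}) stays away from the wall, uniformly in $\eta$ and $\lambda$.

Such a $\tau>0$ always exists. Indeed $-{\cal D}$ is the Laplacian of the sphere $S^6$ acting on functions of one Cartesian coordinate $s$, so its propagator preserves all Sobolev norms. The term $\Gamma A$ is a smooth function of $A$, $A^*$ and $s$ of size $\eta$, and Picard iteration applies up to times of order $1/\eta$. By Gronwall's lemma every $\tau$ is allowed in the linearized problem, and also when $\lambda^2/\eta\to0$, since then $A=ae^{i\Gamma(a,s)t}+O(\lambda^2/\eta)$.

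We now prove two bounds. The constants $K$ may depend on $\kappa$, $a$, $\tau$, the shape of $U$ and the region containing the gas, but not on $\eta$ or $\lambda$.

(A) \emph{Small oscillations.} Let $\kappa\ge1$, which includes the axisymmetric trap, or let the trap be nonresonant. The solution of the linearized hydrodynamic equations satisfies
\begin{equation}
|Z_{CM}(t)-Z_{env}(t)|\le K\eta\,a ,
\label{A}
\end{equation}
where $Z_{env}$ is calculated with $\Gamma(0,s)$.

(B) \emph{Arbitrary amplitude.} Let the trap be nonresonant. Take any solution of the nonlinear continuity and Euler equations, possibly with shocks, whose energy does not exceed its initial value and which stays in a fixed bounded region away from the wall. Then
\begin{equation}
|Z_{CM}(t)-Z_{env}(t)|\le K\eta\,\exp(K\lambda\eta t^2).
\label{B}
\end{equation}

Both bounds rest on the size of the residuals. Duhamel's formula for (\ref{env}) gives $A-a=O(\eta t)$. The equation itself then gives $\dot A=O(\eta)$ and $\ddot A=O(\eta\delta)$. These estimates hold for all $s$ derivatives as well. Since $\lambda^2t\le\tau$, the functions $F,G$ are $O(\eta)$ and $\dot F,\dot G$ are $O(\eta\delta)$, together with all derivatives in $x,s,\zeta,\vartheta$. By the Appendix the same is true of $h_1,\phi_1$. Every term of (\ref{res}) is therefore $O(\eta\delta)$.

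Outside the ball we extend $A$ and $\phi_1$ smoothly, keeping these bounds, and define $h_1$ by the first of Eqs.~(\ref{corr}). The second of Eqs.~(\ref{corr}) is then violated by a smooth function of size $\eta$ that vanishes on the ball. We include this term in $R_h$. With $H_\pm=\max(\pm H,0)$ we have, in the whole region,
\begin{equation}
|\nabla R_\phi|\le K\eta\delta,\qquad |R_h|\le K\eta\delta+K\eta H_- .
\label{resbound}
\end{equation}

To prove (A), note that for $A=0$ the construction gives $\phi_1=0$ and $H=-V$, which is the exact equilibrium. The terms linear in $A$ contain only $k=\pm1$, and for these harmonics $\kappa\ge1$ suffices (see the Appendix). The linear terms solve the linearized equations in the region $V<0$ with residuals $O(a\eta\delta)$, and match the initial data to $O(a\eta)$. The linearized equations conserve the squared norm
\begin{equation}
\int_{V<0}\left(\tilde h^2+|V|\,|\nabla\tilde\phi|^2\right)
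\end{equation}
of a perturbation $(\tilde h,\tilde\phi)$. The error in this norm is thus at most $Ka\eta(1+\delta t)$. The norm controls the center of mass, and the center of mass of the approximate solution is $Z_{env}+O(a\eta)$. This gives (\ref{A}).

To prove (B) we use the relative energy method of Dafermos and DiPerna \cite{relative}. Let $h,{\bf v}$ be the exact solution, put ${\bf u}=\nabla\Phi$ and ${\bf w}={\bf v}-{\bf u}$, and define
\begin{equation}
{\cal E}=\int\left(\tfrac12hw^2+e\right),\qquad
e=\tfrac12h^2-hH+\tfrac12H_+^2=\tfrac12(h-H_+)^2+hH_- .
\end{equation}
If $E=\int(\frac12hv^2+\frac12h^2+hV)$ is the energy, then
\begin{equation}
{\cal E}=E-\int h\,{\bf v}\cdot{\bf u}+\int h\left(\tfrac12u^2-H-V\right)+\tfrac12\int H_+^2 .
\end{equation}
We differentiate the second term with the momentum equation and the third with the continuity equation. We then substitute $\partial_tH=R_h-\nabla\cdot(H{\bf u})$ and use $\int H_+{\bf u}\cdot\nabla H=-\frac12\int H_+^2\nabla\cdot{\bf u}$. The result, understood as integrated in time, is
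\begin{equation}
\frac{d{\cal E}}{dt}\le-\int\left[h\,w_iw_j\nabla_iu_j+e\,\nabla\cdot{\bf u}+h\,{\bf w}\cdot\nabla R_\phi+(h-H_+)R_h\right].
\end{equation}
From (\ref{Phi}) and $A-a=O(\eta t)$ we have $|\nabla_iu_j|\le K(\lambda\eta t+\eta)$. Together with (\ref{resbound}) and the Schwarz inequality this yields
\begin{equation}
\frac{d{\cal E}}{dt}\le K(\lambda\eta t+\eta)\,{\cal E}+K\eta\delta\sqrt{\cal E}.
\end{equation}
Since ${\cal E}(0)=O(\eta^2)$, Gronwall's lemma gives $\sqrt{\cal E}\le K\eta\exp(K\lambda\eta t^2)$. Finally $|\int z(h-H_+)|\le K\sqrt{\cal E}$, and the center of mass of $H_+$ is $Z_{env}+O(\eta)$. This proves (\ref{B}).

These errors should be compared with that of the rigid formula. Equation (\ref{env}) implies $d\langle A\rangle/dt=i\langle\Gamma A\rangle$, and Taylor expansion gives
\begin{equation}
\langle A\rangle=a\,e^{i\gamma_{rig}t}\left[1-\tfrac12\left(\langle\Gamma^2\rangle-\langle\Gamma\rangle^2\right)t^2+O(\eta^2\delta t^3)\right].
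\label{short}
\end{equation}
When $\eta\gtrsim\lambda^2$, the rigid signal is therefore wrong by a finite fraction of $a$ at $t\sim1/\eta$, which is the time needed to resolve the shift. The envelope equation is still accurate to $O(\eta)$ at that time, for small oscillations, and for any amplitude if $\lambda\lesssim\eta$.

For finite amplitude and $\eta\ll\lambda$, the bound (\ref{B}) gives an error $O(\eta)$ only up to $t\sim(\lambda\eta)^{-1/2}$. If $\eta\sim\lambda^2$, the error of the rigid formula is by then of order $\lambda$, against $\lambda^2$ for the envelope equation. At later times in this regime we have not proved a bound on the solution. There Eq.~(\ref{env}) has the usual status of a multiple scale expansion with the small residuals (\ref{res}).

\section{Local shift produced by the Lifshitz potential}

In this section lengths are dimensional. At thermal equilibrium the Lifshitz potential at distance $\ell$ from a nonmagnetic wall can be written as
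\begin{equation}
V_{surf}(\ell)=-\int_0^\infty e^{-q\ell}\,d\nu(q),\qquad d\nu\ge0 .
\label{Laplace}
\end{equation}
This follows from its standard expression \cite{APS}. Each nonzero Matsubara term is a superposition of exponentials with a weight of fixed sign, because $\varepsilon(i\xi)\ge1$ and $\alpha(i\xi)\ge0$. The static term is proportional to $\ell^{-3}=\frac12\int q^2e^{-q\ell}dq$.

For a section of radius $R=R_z\sqrt{1-s^2}$ the distribution of $\zeta$ is proportional to $(R^2-\zeta^2)^{3/2}$. The two averages in (\ref{Gamma}) are then Poisson integrals for modified Bessel functions, and
\begin{equation}
\Gamma(a,s)=\frac{1}{2m\omega_z^2}\int d\nu(q)\,q^2e^{-qd}\;\frac{2I_1(qa)}{qa}\;\frac{8I_2(qR)}{(qR)^2}.
\label{Bessel}
\end{equation}
This is the analogue for one section of the formula of Ref.~\cite{KM}. It is a power series in $a^2$ and $1-s^2$ with positive coefficients, convergent for $a+R_z<d$. Hence $\Gamma$ is convex and strictly decreasing in $s^2$, and for $a>0$ the derivative $\partial_a\Gamma$ is positive and decreasing in $s^2$.

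For $V_{surf}=-C_n/\ell^n$ and $a\to0$, the moments $(\frac12)_k/(3)_k$ of $(\zeta/R)^{2k}$ show that $\Gamma$ is the point particle shift multiplied by ${}_2F_1(\frac{n+2}{2},\frac{n+3}{2};3;R^2/d^2)$. With $\chi=R_z/d$, the Casimir-Polder and thermal laws give respectively
\begin{equation}
\Gamma(0,s)=\frac{10\,C_4}{m\omega_z^2d^6}\,\frac{1}{[1-\chi^2(1-s^2)]^{7/2}},\qquad
\Gamma(0,s)=\frac{6\,C_3}{m\omega_z^2d^5}\,\frac{1}{[1-\chi^2(1-s^2)]^{5/2}} .
\label{power}
\end{equation}
Since $\langle(1-s^2)^k\rangle=(3)_k/(\frac72)_k$, the first expression has the average $10C_4/[m\omega_z^2d^6(1-\chi^2)^3]$, in agreement with Ref.~\cite{APS}.

\section{The frequency shift: from the rigid to the local regime}

We return to reduced units. A steady oscillation of frequency $\omega_z(1-\gamma)$ is a solution $A=f(s)e^{i\gamma t}$ with $f>0$:
\begin{equation}
\frac{\lambda^2}{12}\,{\cal D}f=[\Gamma(f,s)-\gamma]\,f .
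\label{steady}
\end{equation}

Suppose first that $\eta/\lambda^2$ is small. Write $f=a(1+b)$ with $\langle b\rangle=0$, so that $a$ is the amplitude of the center of mass. As ${\cal D}$ is invertible on functions of zero mean, the implicit function theorem gives a unique small solution $b=O(\eta/\lambda^2)$, which is even in $s$. To leading order, one integration of (\ref{steady}) yields
\begin{equation}
\frac{\lambda^2}{12}\,p\,(1-s^2)\,b'=-M,\qquad
M(a,s)=\int_0^sp\,[\Gamma(a,s)-\gamma_{rig}(a)]\,ds .
\end{equation}
The average of (\ref{steady}) gives $\gamma=\langle\Gamma(f,s)f\rangle/a=\gamma_{rig}+\langle b\,\partial_a(a\Gamma)\rangle+O(\eta b^2)$. Integrating by parts, with $M(a,\pm1)=0$, we find
\begin{equation}
\gamma=\gamma_{rig}+\frac{64}{5\lambda^2}\int_{-1}^1\frac{M\,\partial_a(aM)}{(1-s^2)^3}\,ds+O\!\left(\frac{\eta^3}{\lambda^4}\right).
\label{second}
\end{equation}
By the monotonicity found in Sec.~IV, both $M$ and $\partial_a(aM)$ have the sign of $s$. The correction is therefore positive for every potential (\ref{Laplace}) and every amplitude. It exceeds an ordinary second order term by the factor $1/\lambda^2$. For a thin cloud $\Gamma\simeq\Gamma(a,0)-\Gamma_1(a)s^2$, and (\ref{second}) reduces to
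\begin{equation}
\gamma-\gamma_{rig}\simeq\frac{8}{343\,\lambda^2}\,\Gamma_1\,\partial_a(a\Gamma_1).
\label{thin}
\end{equation}

For small oscillations we can treat any $\eta/\lambda^2$. Equation (\ref{env}) is then linear. If $\gamma_j$ and $f_j$ are the eigenvalues and eigenfunctions of $\Gamma(0,s)-\lambda^2{\cal D}/12$, we have
\begin{equation}
Z_{env}=a\sum_jW_j\cos[(1-\gamma_j)t],\qquad W_j=\frac{\langle f_j\rangle^2}{\langle f_j^2\rangle}.
\end{equation}
Completeness gives $\sum W_j=1$ and $\sum W_j\gamma_j=\gamma_{rig}$. The rigid formula thus gives only the centroid of a multiplet. The line of lowest frequency, which continues the center of mass mode, has the shift
\begin{equation}
\gamma_0=\max_f\frac{\langle\Gamma f^2\rangle-\frac{\lambda^2}{12}\langle(1-s^2)f'^2\rangle}{\langle f^2\rangle}.
\end{equation}
The maximizer is not constant, since $\Gamma$ is not. It follows that $\gamma_0$ increases strictly as $\lambda$ decreases, and that
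\begin{equation}
\gamma_{rig}<\gamma_0<\Gamma(0,0).
\label{bounds}
\end{equation}
For the trial function $f=(1-s^2)^\beta$ one has $\langle s^2f^2\rangle/\langle f^2\rangle=1/(7+4\beta)$ and $\langle(1-s^2)f'^2\rangle/\langle f^2\rangle=\beta^2/(1+\beta)$. Since $\Gamma$ is convex in $s^2$, Jensen's inequality gives, for every $\beta\ge0$,
\begin{equation}
\gamma_0\ge\Gamma\!\left(0,\frac{1}{\sqrt{7+4\beta}}\right)-\frac{\lambda^2\beta^2}{12(1+\beta)} .
\label{lower}
\end{equation}
In particular $\gamma_0\to\Gamma(0,0)$ as $\lambda\to0$.

Finally consider a very long trap, $\lambda\lesssim\eta$, at arbitrary amplitude. Here $A=ae^{i\Gamma t}+O(\eta)$, and (\ref{B}) shows that
\begin{equation}
Z_{CM}=a\,\langle\cos[(1-\Gamma(a,s))t]\rangle+O(\eta)
\end{equation}
for any fixed $\eta t$. The only stationary point of $\Gamma$ is $s=0$. With $\Gamma_1=-\frac12\partial_s^2\Gamma(a,0)>0$, the main term behaves for $\Gamma_1t\gg1$ as
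\begin{equation}
\frac{15\,a}{16}\sqrt{\frac{\pi}{\Gamma_1t}}\;\cos\left[(1-\Gamma(a,0))\,t+\frac{\pi}{4}\right].
\label{long}
\end{equation}
The signal decays without dissipation, and its shift is that of the central section. The ratio $\Gamma(a,0)/\gamma_{rig}(a)$ exceeds unity and does not depend on the strength of the force. For small oscillations in the Casimir-Polder potential, Eq.~(\ref{power}) gives
\begin{equation}
\frac{\Gamma(0,0)}{\gamma_{rig}}=\frac{1}{\sqrt{1-\chi^2}} .
\label{ratio}
\end{equation}
This does not contradict the first order result of Ref.~\cite{APS}, which corresponds to $\eta\to0$ in a fixed trap. The limits $\eta\to0$ and $\lambda\to0$ do not commute.

\section{Instability of the oscillation at large amplitude}

Since $\partial_a\Gamma>0$, Eq.~(\ref{env}) is of the focusing type, and one may expect a modulational instability like that of water waves \cite{BF}. Let $f$ be an even steady solution, and put $A=(f+X+iY)e^{i\gamma t}$ with $X,Y$ real and small. Then
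\begin{gather}
\dot X=L_-Y,\qquad \dot Y=-L_+X,\notag\\
L_-=\frac{\lambda^2}{12}{\cal D}+\gamma-\Gamma(f,s),\qquad
L_+=L_--f\,\partial_a\Gamma(f,s).
\end{gather}
The positive function $f$ is the ground state of $L_-$, with eigenvalue zero. Hence $L_-$ is strictly positive on odd functions. The lowest squared frequency of the odd perturbations is the minimum of $\langle XL_+X\rangle/\langle XL_-^{-1}X\rangle$. One of them grows exponentially if and only if $\langle XL_+X\rangle<0$ for some odd $X$.

Choose $X=sf$. From $L_-f=0$ we get $\langle XL_-X\rangle=\lambda^2\langle(1-s^2)f^2\rangle/12$. The steady solution is therefore unstable whenever
\begin{equation}
\langle s^2f^3\,\partial_a\Gamma(f,s)\rangle>\frac{\lambda^2}{12}\,\langle(1-s^2)f^2\rangle .
\label{crit}
\end{equation}

In the limit $R_z\ll d-a$ the function $\Gamma$ becomes independent of $s$, so that $f=a$ and $\gamma=\Gamma(a)$. The perturbations are Gegenbauer polynomials, with squared growth rates
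\begin{equation}
\omega_z^2\,e_j\left(a\frac{d\gamma}{da}-e_j\right),\qquad e_j=\frac{\lambda^2j(j+5)}{12}.
\end{equation}
In this limit there is an instability if and only if
\begin{equation}
a\,\frac{d\gamma}{da}>\frac{\omega_y^2}{2\,\omega_z^2}.
\label{threshold}
\end{equation}
The first mode to grow, $j=1$, is a tilt of the cloud, that is, the scissors mode \cite{scissors}.

For the thermal law, with $r=a^2/d^2$, the average over the period multiplies the small amplitude shift by ${}_2F_1(\frac52,3;2;r)=(1+r/4)(1-r)^{-7/2}$. In dimensional form (\ref{threshold}) then reads
\begin{equation}
\frac{r\,(6+r)}{(1-r)^{9/2}}>\frac{m\omega_y^2d^5}{15\,C_3},
\label{thermal}
\end{equation}
which does not involve the radial frequency.

\section{Results for rubidium atoms near a sapphire substrate}

We take the parameters of Ref.~\cite{APS}: $\omega_z/2\pi=220$~Hz, $R_z=2.5\,\mu$m, $C_4=8.34$~nK\,$\mu$m$^4$ and, at 300~K, $C_3=2.86$~nK\,$\mu$m$^3$. For $^{87}$Rb, $m\omega_z^2=19.97$~nK/$\mu$m$^2$. The numbers below follow directly from the closed formulas.

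For small oscillations in the Casimir-Polder potential, Eq.~(\ref{ratio}) shows that the shift in a very long trap exceeds the rigid value by $28\%$, $10\%$ and $5\%$ at $d=4$, $6$ and $8\,\mu$m.

Now take the aspect ratio of Ref.~\cite{harber}, $\lambda=0.028$. At $d=4\,\mu$m the rigid formula gives $\gamma_{rig}=4.51\times10^{-3}$, whereas (\ref{bounds}) and (\ref{lower}) with $\beta=4$ give
\begin{equation}
5.03\times10^{-3}<\gamma_0<5.78\times10^{-3}.
\end{equation}
The shift of the mode thus exceeds the rigid value by at least $11\%$. At $d=6\,\mu$m the same trap is nearly rigid, and (\ref{thin}) gives a relative correction of a few parts in $10^3$.

For a thin cloud at $d=6\,\mu$m in the thermal potential, the right-hand side of (\ref{thermal}) equals $2.84$. The threshold amplitude is then $a\simeq2.6\,\mu$m, comparable to the $2.06\,\mu$m used in Ref.~\cite{harber}. When $a\,d\gamma/da$ is twice its threshold value the growth rate is $\omega_y^2/2\omega_z\simeq0.5$~s$^{-1}$.

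The finite amplitude results require a nonresonant trap. The exactly axisymmetric trap is excluded, since its breathing mode lies at $2\omega_z$. The last estimate therefore indicates the scale of the effect and is not a reanalysis of Ref.~\cite{harber}. The small amplitude results hold for the axisymmetric trap as well.

\section{Conclusions}

We have replaced the rigid formula for the surface-induced shift by the envelope equation (\ref{env}), which keeps the size of the cloud, the amplitude and the aspect ratio of the trap. Its error is bounded by (\ref{A}) for small oscillations and by (\ref{B}) at any amplitude. These bounds establish that the rigid formula fails at first order in sufficiently long traps, where the shift approaches that of the central section.

The finite amplitude correction (\ref{second}) and the instability criteria (\ref{crit}) and (\ref{threshold}) are consequences of the envelope equation. They involve longer times than (\ref{B}) controls, and their application to the full hydrodynamics rests on the multiple scale expansion. Quantum pressure and the thermal cloud have not been included.

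The correction to the steady shift is positive for every equilibrium Lifshitz potential, so a force inferred from that shift with the rigid formula is overestimated. Precision measurements should either keep $\gamma$ and $a\,d\gamma/da$ well below $\omega_y^2/\omega_z^2$ or be analyzed with Eq.~(\ref{env}).

\section{Appendix: Resonances with the transverse modes}

We use the fact that a symmetric operator which does not raise the degree of polynomials preserves, for each $n$, the space of polynomials of degree $n$ orthogonal to all those of lower degree. For the hydrodynamic operator this structure was identified in Ref.~\cite{fliesser}.

On the central section, the unit disk, call these spaces ${\cal V}_n$. They have dimension $n+1$. Write $L=L_\zeta+\kappa^2L_x$ with $L_i=-\partial_ih_0\partial_i$. Each $L_i$ is a Legendre operator along chords, so its eigenvalues on ${\cal V}_n$ have the form $j(j+1)/2$ with $0\le j\le n$. The kernel of $L_x$ in ${\cal V}_n$ is spanned by the normalized Chebyshev polynomial of the second kind $\psi_n(\zeta)$. The projector $Q$ on its orthogonal complement subtracts the average over $x$, and $L_x\ge Q$.

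Now $L_\zeta\psi_n$ equals $\frac12x^2\partial_\zeta^2\psi_n$ plus a function of $\zeta$ alone. The variance of $x^2$ on a chord is $\frac{4}{45}(1-\zeta^2)^2$. Two integrations by parts with the Gegenbauer equation give
\begin{equation}
\|QL_\zeta\psi_n\|^2=\frac1{45}\int(1-\zeta^2)^2(\partial_\zeta^2\psi_n)^2dx\,d\zeta=\frac{(n-1)n(n+2)(n+3)}{45}.
\end{equation}
Let $\varphi=c_0\psi_n+Q\varphi$ be a normalized eigenvector of $L$ in ${\cal V}_n$, with $n\ge2$. From $Q(L-\Omega^2)Q\varphi=-c_0QL_\zeta\psi_n$ we obtain
\begin{equation}
|c_0|\,\|QL_\zeta\psi_n\|\le\tfrac12(1+\kappa^2)\,n(n+1)\,\|Q\varphi\| .
\end{equation}
Since $|c_0|^2+\|Q\varphi\|^2=1$, the norm $\|Q\varphi\|$ has a positive lower bound, uniform in $n$ and in $\kappa$ on bounded intervals. By the Hellmann-Feynman theorem the same holds for $d\Omega^2/d\kappa^2=(\varphi,L_x\varphi)\ge\|Q\varphi\|^2$.

On such an interval, a given eigenvalue branch therefore satisfies $|\Omega^2-k^2|<n^{-4}$ for a set of $\kappa^2$ of measure $O(n^{-4})$. There are $n+1$ branches and $O(n)$ relevant integers $k$, so the total measure at degree $n$ is $O(n^{-2})$. By the Borel-Cantelli lemma, almost every $\kappa$ lies in only finitely many of these sets. Removing the countably many exact resonances leaves (\ref{NR}) for almost every $\kappa$.

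For $\kappa=1$ the eigenvalues are $l+2n_r(n_r+l+1)$, where $l\ge0$ and $n_r\ge0$ are the angular and radial quantum numbers and $n=2n_r+l$ \cite{fliesser}. They are at least $n$, and they do not decrease with $\kappa$. For $\kappa\ge1$ and $n\ge2$ we thus have $\Omega^2-1\ge1$, which is all that statement (A) needs.

It remains to solve (\ref{harm}) smoothly on the whole ball, including the tips. The operator $L$ also preserves the orthogonal polynomials of degree $N$ on the ball. An eigenvector of degree $N$, restricted to a section on which it does not vanish, is a transverse mode of degree at most $N$. Thus $L$ has no new eigenvalues. On functions even in $x$, the kernels of $L$ and $L-1$ consist of the functions $f(s)$ and $\zeta f(s)$, and conditions (\ref{solv}) make the sources orthogonal to them. On the complement of the kernel, the inverse of $L-k^2$ at degree $N$ is bounded by $K(N+1)^4$, uniformly in $k$.

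By Jackson's theorem, the components of a smooth function of $x,s,\zeta,\vartheta$ decrease faster than any power of $N$ and $k$. By Markov's inequality, each derivative of a normalized polynomial of degree $N$ is bounded by a power of $N$. The series for $\phi_1$ therefore converges with all its derivatives, and each derivative is bounded by finitely many derivatives of $F$ and $G$. The solution operator is linear and independent of $t$, $\eta$ and $\lambda$, which gives the estimates used in Sec.~III.

\end{document}
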